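# Ladder multisegments are good: a short proof of a theorem of Lapid and Mínguez

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapid and Mínguez conjectured a geometric criterion for $Z(\mathfrak m+\mathfrak n)$ to embed in $Z(\mathfrak m)\times Z(\mathfrak n)$. They proved it when $\mathfrak m$ is a ladder, and showed that it passes to suitable irreducible products. We give a short, elementary proof of both results. The ladder case follows from one reduction, which removes a single supercuspidal representation, and its mirror image.

## 1. Introduction

### The theorem

We consider smooth complex representations of finite length of the groups $\mathrm{GL}_n(F)$, where $F$ is a non-archimedean local field. Write $\times$ for normalized parabolic induction and $\nu=|\det|$. For an irreducible supercuspidal $\rho$, a *segment* is a set $[a,b]=[a,b]_\rho=\{\rho\nu^a,\dots,\rho\nu^b\}$. A *multisegment* $\mathfrak m$ is a finite formal sum of segments, and its *support* is their union with multiplicities. Zelevinsky's classification $\mathfrak m\mapsto Z(\mathfrak m)$ is a bijection onto the irreducible representations. Empty segments are discarded.

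A *ladder* is a multisegment $\sum_{i=1}^r[a_i,b_i]_\rho$ with $a_1>\dots>a_r$ and $b_1>\dots>b_r$. This includes the strict ladders of [LM20].

A *module* is a triple $x=(V,A,B)$. Here $V$ is a finite-dimensional complex vector space graded by the supercuspidals, and $A,B$ are commuting operators of degrees $1,-1$. (An operator has degree $i$ if it maps each $V_\rho$ to $V_{\rho\nu^i}$.) The graded Jordan chains of $A$ define a multisegment, the *type* of $x$.

The modules of type $\mathfrak m$ on a fixed $V$ form the conormal bundle $C^\circ_{\mathfrak m}$ of an orbit in the space $\mathrm{Hom}^1(V,V)$ of operators of degree 1. So the closures $C_{\mathfrak m}$ all have dimension $\dim\mathrm{Hom}^1(V,V)$, and they are the distinct irreducible components of the variety of modules on $V$.

Lapid and Mínguez compare two conditions.

- $\mathrm{SA}(\mathfrak m,\mathfrak n)$: $Z(\mathfrak m+\mathfrak n)$ embeds in $Z(\mathfrak m)\times Z(\mathfrak n)$.
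- $\mathrm{SG}(\mathfrak m,\mathfrak n)$: the modules in $C_{\mathfrak m+\mathfrak n}$ that have a submodule of type $\mathfrak n$ with quotient of type $\mathfrak m$ are dense in $C_{\mathfrak m+\mathfrak n}$.

They call $\mathfrak m$ *good* if these are equivalent for every $\mathfrak n$. Their main theorem is the following.

**Theorem A** ([LM20, §6.1]).

1. *Every ladder is good.*
2. *If $\mathfrak m_1,\dots,\mathfrak m_k$ are good and $Z(\mathfrak m_i)\times Z(\mathfrak m_j)$ is irreducible for all $i,j$, including $i=j$, then $\mathfrak m_1+\dots+\mathfrak m_k$ is good.*

As they note, Tadić's classification then shows that $\mathfrak m$ is good whenever $Z(\mathfrak m)$ is unitarizable.

We deduce part 1 from a stronger statement that is better suited to induction. Let $\mathfrak m*\mathfrak n$ be the type of a generic extension, as defined in §2.

**Theorem B.** *If $\mathfrak m$ is a ladder, then $\mathrm{soc}(Z(\mathfrak m)\times Z(\mathfrak n))\cong Z(\mathfrak m*\mathfrak n)$ for every $\mathfrak n$.*

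### Previous work

The proof of Theorem A in [LM20, §§7–8] uses the Zelevinsky involution, the Mœglin–Waldspurger algorithm, a recursion for ladders from [LM16], normal forms for generic commuting matrices, and intertwining operators.

Aizenbud and Lapid [AL] later introduced the operation $*$. The socle formula is now known in three successively larger cases, each of which contains Theorem B. Call $\mathfrak m$ rigid if $C_{\mathfrak m}$ has an open orbit.

- Lapid and Mínguez [LM25, Theorems 6.4, 6.5] treat regular rigid $\mathfrak m$. They build on [LM16, LM18, LM20] and on the Baumann–Kamnitzer–Tingley decompositions.
- In [LM26] they treat rigid $\mathfrak m$ without repeated segments. They start from cases proved in [LM25], and use rigid modules, associativity properties of $*$, and the theory of $\square$-irreducible representations.
- Droschl [D] treats all rigid $\mathfrak m$, using perverse sheaves, vanishing cycles and intertwining operators.

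### What is new

The statements are known; the contribution is the proof. Its key point is that the validity of the socle formula for all $\mathfrak n$ passes from $\mathfrak m$ *down* to its highest right $\rho$-derivatives (§5, Step 1). We may therefore first *lengthen* a ladder until its endpoints are consecutive. Such a ladder can then be dismantled from the left, one supercuspidal at a time. Both moves come from Proposition 6.

The proof of Theorem B, and hence of Theorem A(1), uses none of the tools listed above. We also reprove, with credit, the known facts about $*$ and $\rho$-derivatives that we need.

### Results assumed

We use Frobenius reciprocity, the geometric lemma [BZ] in the form recalled in §3, and the following facts.

**(Z)** [Z, §§1, 4, 7, 8]. The Grothendieck ring is commutative. The power $\rho^k=\rho\times\dots\times\rho$ is irreducible. The representation $Z(\mathfrak m+\mathfrak n)$ occurs exactly once in $Z(\mathfrak m)\times Z(\mathfrak n)$. The relation "$Z(\mathfrak l)$ occurs in $\prod_{\Delta\in\mathfrak m}Z(\Delta)$" is a partial order $\mathfrak l\le\mathfrak m$. For $0\le b<c$, in the Grothendieck ring,
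$$Z([0,b]+[1,c])=Z[0,b]\,Z[1,c]-Z[0,c]\,Z[1,b].\tag{1}$$

**(GK)** (Gelfand–Kazhdan duality; see [MW, p. 173] and [Z, §7].) We have $Z(\mathfrak m)^\vee=Z(\mathfrak m^\vee)$, where $[a,b]_\rho^\vee=[-b,-a]_{\rho^\vee}$. For irreducible $\pi,\sigma$,
$$\mathrm{soc}(\pi\times\sigma)\cong\mathrm{cosoc}(\sigma\times\pi)\cong\mathrm{soc}(\sigma^\vee\times\pi^\vee)^\vee .$$

The next fact is needed only for Theorem A(2).

**(K)** ([KKKO], adapted in [LM18, §2].) If $\pi\times\pi$ and $\sigma$ are irreducible, then $\mathrm{soc}(\pi\times\sigma)$ is irreducible and occurs once in $\pi\times\sigma$.

We also use an elementary observation.

**(O)** If the socle and the cosocle of a representation are isomorphic to one irreducible representation, which occurs only once in it, then the representation is irreducible.

## 2. Generic extensions

"Generic" means "in a dense open subset". A *generic family of type $\mathfrak m$* is a morphism $T\to C_{\mathfrak m}$, with $T$ irreducible, such that the modules isomorphic to its members are dense in $C_{\mathfrak m}$.

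A constructible, isomorphism-invariant property holds generically on $T$ if and only if it holds generically on $C_{\mathfrak m}$. Indeed, either it or its negation holds on an invariant dense open subset of $C_{\mathfrak m}$, and the family meets that subset. The same applies to products of families.

Let $x$ and $y$ be modules on $V$ and $W$. For a graded map $f$ between $V$ and $W$, in either direction, put $\alpha f=Af-fA$ and $\beta f=Bf-fB$. The operators $\alpha,\beta$ commute, and each is skew-adjoint for the trace pairing between $\mathrm{Hom}(V,W)$ and $\mathrm{Hom}(W,V)$.

Put $H^i=\mathrm{Hom}^i(V,W)$. An *extension of $x$ by $y$*, that is, a sequence $0\to y\to z\to x\to0$, is given on $W\oplus V$ by
$$A_z=\begin{pmatrix}A_y&p\\0&A_x\end{pmatrix},\qquad B_z=\begin{pmatrix}B_y&q\\0&B_x\end{pmatrix},\qquad (p,q)\in H^1\oplus H^{-1},\quad \alpha q=\beta p .$$

Let $U(\mathfrak m,\mathfrak n)\subset C^\circ_{\mathfrak m}\times C^\circ_{\mathfrak n}$ be the open set of pairs $(x,y)$ on which $\dim\mathrm{Hom}(y,x)$ takes its minimum $h$. Let $E(\mathfrak m,\mathfrak n)$ be the variety of all extensions of such pairs.

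**Lemma 1** ([AL, Theorem 3.1]). *$E(\mathfrak m,\mathfrak n)$ is a vector bundle over $U(\mathfrak m,\mathfrak n)$, and it is a generic family of some type. We call this type $\mathfrak m*\mathfrak n$.*

*Proof* (following [AL]). The cokernel of $(p,q)\mapsto\alpha q-\beta p\in H^0$ is dual to $\mathrm{Hom}(y,x)$. So $E=E(\mathfrak m,\mathfrak n)$ is a vector bundle of total dimension $D-\dim H^0+h$, where $D$ is the dimension of the variety of modules on $W\oplus V$.

Send $(g,z)\in\mathrm{Hom}^0(W,V)\times E$ to the conjugate of $z$ by $\left(\begin{smallmatrix}1&0\\g&1\end{smallmatrix}\right)$. The source is irreducible of dimension $D+h$. This conjugation preserves $p$ and $q$, so the fibre over $y\oplus x\in E$ is $\mathrm{Hom}(y,x)\times\{y\oplus x\}$, of dimension $h$. Hence the image has dimension at least $D$. The modules isomorphic to members of $E$ form an irreducible set, which is therefore dense in a component. ∎

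Call an extension *$A$-split* if it splits after forgetting $B$, that is, if $p\in\alpha H^0$. An extension of $x\in C^\circ_{\mathfrak m}$ by $y\in C^\circ_{\mathfrak n}$ is $A$-split exactly when it has type $\mathfrak m+\mathfrak n$. Indeed, if it has this type, then the last map in
$$0\to\mathrm{Hom}_A(x,y)\to\mathrm{Hom}_A(z,y)\to\mathrm{Hom}_A(y,y)$$
is onto, by counting dimensions.

**Lemma 2** (compare [LM20, §5] and [AL, §9]). *The following are equivalent:*

- (a) $\mathrm{SG}(\mathfrak m,\mathfrak n)$;
- (b) $\mathfrak m*\mathfrak n=\mathfrak m+\mathfrak n$;
- (c) *for generic $(x,y)\in C_{\mathfrak m}\times C_{\mathfrak n}$, every extension of $x$ by $y$ is $A$-split.*

*If they hold for both $(\mathfrak m,\mathfrak n)$ and $(\mathfrak n,\mathfrak m)$, then for generic $(x,y)$ every extension of $x$ by $y$ splits.*

*Proof.* Condition (b) says that a generic member of $E(\mathfrak m,\mathfrak n)$ is $A$-split. The $A$-split extensions form a linear subspace of each fibre, so (b) and (c) are equivalent. Clearly (b) implies (a).

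Assume (a). Fix $A_x,A_y$ of types $\mathfrak m,\mathfrak n$. The extensions with these operators and with $p=0$ form a vector space $T$, with coordinates $B_x,B_y,q$. By (a) and the preceding remark, $T$ is a generic family of type $\mathfrak m+\mathfrak n$. Since $U(\mathfrak m,\mathfrak n)$ is invariant, a nonempty open subset of $T$ lies in $E(\mathfrak m,\mathfrak n)$. Thus $C_{\mathfrak m+\mathfrak n}\subset C_{\mathfrak m*\mathfrak n}$, which gives (b).

Finally, (c) for $(\mathfrak n,\mathfrak m)$ says that
$$\beta:\mathrm{Hom}^1(W,V)/\mathrm{im}\,\alpha\to\mathrm{Hom}^0(W,V)/\mathrm{im}\,\alpha$$
is injective. Dually, $\beta$ maps $H^0\cap\ker\alpha$ onto $H^{-1}\cap\ker\alpha$. Given an extension $(p,q)$ of $x$ by $y$, use (c) to write $p=\alpha f$. Then $\alpha(q-\beta f)=0$, so $q-\beta f=\beta f'$ with $\alpha f'=0$. Hence $(p,q)=(\alpha(f+f'),\beta(f+f'))$, and the extension splits. ∎

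## 3. Removing one supercuspidal

Fix $\rho$, and write $[a,b]=[a,b]_\rho$ and $V_i=V_{\rho\nu^i}$.

**The rule.** Go through the segments $[0,b]$ of $\mathfrak m$, longest first. Pair each with an unused segment $[1,c]$ of $\mathfrak m$ with $c>b$, if there is one. Let $\varepsilon(\mathfrak m)$ be the number of unpaired segments $[0,b]$. Define $L\mathfrak m$ by replacing each of them with $[1,b]$.

Let $N_b$ be the number of segments $[1,c]$ of $\mathfrak m$ with $c>b$. Then $[0,b]$ is paired exactly when fewer than $N_b$ pairs have been formed before its turn. So $L\mathfrak m$ is independent of the choices, and $LL\mathfrak m=L\mathfrak m$.

The next two lemmas are known. The first describes the geometric crystal operators of Lusztig [Lu] and Kashiwara–Saito [KS]. The second is due to Jantzen [J] and Mínguez [M].

### Modules

Let $S$ be the one-dimensional module in degree $\rho$. Let $Lx\subset x$ be the submodule generated by all graded pieces other than $V_0$. It is obtained by replacing $V_0$ with $AV_{-1}+BV_1$. Thus $x/Lx$ is a sum of copies of $S$, and $Lx=x$ if and only if $\mathrm{Hom}(x,S)=0$. Also $LLx=Lx$.

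**Lemma 3.** *There is a generic family of modules $x$ of type $\mathfrak m$ such that the modules $Lx$ form a generic family of type $L\mathfrak m$. Moreover, $\mathfrak m$ is determined by $L\mathfrak m$ and $\varepsilon(\mathfrak m)$, hence also by $L\mathfrak m$ and the support of $\mathfrak m$.*

*Proof.* We first show that $Lx$ has type $L\mathfrak m$ for generic $x\in C_{\mathfrak m}$. A type is determined by the ranks of the powers $A^j$, $j\ge0$, on the graded pieces. Only the ranks on the piece of degree $\rho$ are affected by $x\mapsto Lx$ or by $\mathfrak m\mapsto L\mathfrak m$.

The rank of $A^j$ on $AV_{-1}+BV_1$ is $\dim A^{j+1}V_{-1}$, the number of segments containing $[-1,j]$, plus the rank of
$$A^jB:\ V_1/AV_0\longrightarrow A^jV_0/A^{j+1}V_{-1}.$$
In a Jordan basis, this matrix has a column for each segment $[1,c]$ and a row for each segment $[0,b]$ with $b\ge j$.

The values of $B$ on the first vectors $e_\Delta$ of the Jordan chains can be chosen freely, subject only to $A^{|\Delta|}Be_\Delta=0$. So the entries with $c>b$ are independent parameters, and the others vanish.

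Order the rows as in the rule. Row $[0,b]$ is a generic vector in a space of dimension $N_b$ that contains all earlier rows. By induction, it raises the rank exactly when $[0,b]$ is paired. The total rank is therefore the number of segments of $L\mathfrak m$ containing $[0,j]$, as required.

Put $k=\varepsilon(\mathfrak m)$. If $k=0$ we are done, so let $k>0$. A generic $x$ is an extension of $S^k$ by a module $x'=Lx$ of type $L\mathfrak m$, with $\mathrm{Hom}(x',S^k)=0$. Hence $U(k[0,0],L\mathfrak m)$ is defined by the condition $Lx'=x'$, and $C_{\mathfrak m}\subset C_{k[0,0]*L\mathfrak m}$. So $\mathfrak m=k[0,0]*L\mathfrak m$. The family $E(k[0,0],L\mathfrak m)$ has the required property, since its members satisfy $Lz=x'$. ∎

### Representations

For a representation $\pi$, let $J_k\pi$ be the summand of its two-block Jacquet module on which the first block has supercuspidal support $k\rho$. The functor $J_k$ is exact. The class of $J_k\pi$ has the form $\rho^k\otimes d_k\pi$, where $d_k\pi$ is a nonnegative combination of irreducibles.

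By the geometric lemma, $d\pi=\sum_k(d_k\pi)t^k$ is multiplicative in $\pi$. By [Z, §3], $dZ[0,b]=Z[0,b]+tZ[1,b]$, and $d$ fixes all other $Z(\Delta)$.

Call $\omega$ *reduced* if $d\omega$ is constant. Products and constituents of reduced representations are reduced. If $\omega$ is reduced, then $d(\rho^k\times\omega)=(\rho+t)^k\omega$ has leading term $\omega t^k$. Frobenius reciprocity gives
$$\mathrm{Hom}(\tau,\rho^k\times\omega)=\mathrm{Hom}(J_k\tau,\rho^k\otimes\omega).\tag{2}$$
So $J_k$ kills no nonzero subrepresentation of $\rho^k\times\omega$. If $\omega$ is also irreducible, then so is $J_k(\rho^k\times\omega)$. In that case $\tau=\mathrm{soc}(\rho^k\times\omega)$ is irreducible, and $d\tau$ has leading term $\omega t^k$.

**Lemma 4.** *$Z(L\mathfrak m)$ is reduced, and $Z(\mathfrak m)=\mathrm{soc}(\rho^{\varepsilon(\mathfrak m)}\times Z(L\mathfrak m))$. In particular, $dZ(\mathfrak m)$ has leading term $Z(L\mathfrak m)\,t^{\varepsilon(\mathfrak m)}$.*

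*Proof.* Put $k=\varepsilon(\mathfrak m)$. Let $P$ be the product of the representations $Z([0,b]+[1,c])$ for the pairs formed by the rule, and of the $Z(\Delta)$ for all other segments of $\mathfrak m$. Define $P'$ by replacing each unpaired factor $Z[0,b]$ with $Z[1,b]$.

Applying $d$ to (1) shows that the factors coming from pairs are reduced. So $P'$ is reduced, and $dP$ has leading term $P't^k$. By (Z), $Z(L\mathfrak m)$ occurs in $P'$. Thus it is reduced, and it occurs in $d_k\tau$ for some constituent $\tau=Z(\phi(\mathfrak m))$ of $P$. Note that $\phi(\mathfrak m)\le\mathfrak m$.

Take an irreducible quotient $\rho^k\otimes\omega$ of $J_k\tau$. Then $\omega$ occurs in $P'$, so it is reduced. By (2), $\tau=\mathrm{soc}(\rho^k\times\omega)$. Hence $d\tau$ has leading term $\omega t^k$, which forces $\omega=Z(L\mathfrak m)$.

Thus $\phi(\mathfrak m)$ determines $k$ and $L\mathfrak m$, and so it determines $\mathfrak m$ by Lemma 3. Therefore $\phi$ permutes the finite set of multisegments with a given support. Since $\phi(\mathfrak m)\le\mathfrak m$ for all $\mathfrak m$, it is the identity. ∎

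Apply the lemma to $\mathrm{soc}(\rho^k\times\omega)$ for each reduced irreducible $\omega$. This shows that
$$L\text{ maps }\{\mathfrak m:\varepsilon(\mathfrak m)=k\}\text{ bijectively onto }\{\mathfrak m:\varepsilon(\mathfrak m)=0\}.\tag{3}$$

## 4. The reduction

Write $\mathrm{Soc}(\mathfrak m,\mathfrak n)$ for the assertion $\mathrm{soc}(Z(\mathfrak m)\times Z(\mathfrak n))\cong Z(\mathfrak m*\mathfrak n)$.

Dualizing a module, with $(V_\rho)^*$ placed in degree $\rho^\vee$, changes its type from $\mathfrak m$ to $\mathfrak m^\vee$ and reverses extensions. So $(\mathfrak m*\mathfrak n)^\vee=\mathfrak n^\vee*\mathfrak m^\vee$. By (GK), $\mathrm{Soc}(\mathfrak m,\mathfrak n)$ is equivalent to $\mathrm{Soc}(\mathfrak n^\vee,\mathfrak m^\vee)$.

Each statement about $L=L_\rho$ therefore has a mirror image for $R\mathfrak m=(L_{\rho^\vee}\mathfrak m^\vee)^\vee$. The rule for $R$ pairs the segments $[a,0]$, longest first, with segments $[c,-1]$ having $c<a$. It replaces each unpaired $[a,0]$ with $[a,-1]$.

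Call $\mathfrak m$ *neutral* (at $\rho$) if the rule for $L$ uses all its segments $[1,c]$, and the rule for $R$ uses all its segments $[c,-1]$.

**Lemma 5.** *If $\mathfrak m$ is neutral, then $\rho\times Z(\mathfrak m)\cong Z(\mathfrak m)\times\rho$, and $\mathrm{Ext}^1(x,S)=0$ for generic $x\in C_{\mathfrak m}$.*

*Proof.* Put $\mathfrak m^+=\mathfrak m+[0,0]$. The new segment, treated last, is unpaired, so $L\mathfrak m^+=L\mathfrak m$. By Lemma 4, the subrepresentation $\rho\times Z(\mathfrak m)$ of $\rho^{\varepsilon(\mathfrak m)+1}\times Z(L\mathfrak m)$ has socle $Z(\mathfrak m^+)$.

Any extension $z$ of $S$ by $x$ has $Lz=Lx$. So Lemma 3 gives $L([0,0]*\mathfrak m)=L\mathfrak m$, and then $[0,0]*\mathfrak m=\mathfrak m^+$.

By symmetry, $Z(\mathfrak m)\times\rho$ has socle $Z(\mathfrak m^+)$, and $\mathfrak m*[0,0]=\mathfrak m^+$. By (Z), (GK) and (O), both induced representations are isomorphic to $Z(\mathfrak m^+)$. The vanishing of $\mathrm{Ext}^1$ follows from Lemma 2. ∎

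**Proposition 6.**

1. *If $L\mathfrak n=\mathfrak n$ or $\mathfrak m$ is neutral, then $\mathrm{Soc}(\mathfrak m,\mathfrak n)\iff\mathrm{Soc}(L\mathfrak m,L\mathfrak n)$.*
2. *If $R\mathfrak m=\mathfrak m$ or $\mathfrak n$ is neutral, then $\mathrm{Soc}(\mathfrak m,\mathfrak n)\iff\mathrm{Soc}(R\mathfrak m,R\mathfrak n)$.*

Related reductions appear in [LM20, §8.7], for the case $L\mathfrak n=\mathfrak n$, and in [LM25].

*Proof.* By symmetry it suffices to prove part 1. Put $l=\varepsilon(\mathfrak n)$ and $k=\varepsilon(\mathfrak m)+l$.

*Modules.* Let $0\to y\to z\to x\to0$ be a generic member of $E(\mathfrak m,\mathfrak n)$. Then $y/Ly\cong S^l$. The extension $z/Ly$ of $x$ by $S^l$ splits, either because $l=0$ or by Lemma 5. So the projection $y\to S^l$ extends to a map $z\to S^l$. This map kills $Lz$, whence $Lz\cap y=Ly$. As $Lz$ maps onto $Lx$, the sequence
$$0\to Ly\to Lz\to Lx\to0$$
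is exact.

By Lemma 3, $(Lx,Ly)$ is isomorphic to a point of $U(L\mathfrak m,L\mathfrak n)$, so $Lz\in C_{L\mathfrak m*L\mathfrak n}$. By Lemmas 1 and 3, $Lz$ lies on no component other than $C_{L(\mathfrak m*\mathfrak n)}$. Therefore
$$L(\mathfrak m*\mathfrak n)=L\mathfrak m*L\mathfrak n.\tag{4}$$

*Representations.* Put $\omega=Z(L\mathfrak m)\times Z(L\mathfrak n)$, which is reduced. Lemma 4, together with Lemma 5 if $l>0$, gives
$$Z(\mathfrak m)\times Z(\mathfrak n)\hookrightarrow Z(\mathfrak m)\times\rho^l\times Z(L\mathfrak n)\cong\rho^l\times Z(\mathfrak m)\times Z(L\mathfrak n)\hookrightarrow\rho^k\times\omega .$$
Applying $d$ to either end gives the leading term $\omega t^k$. So $J_k$ kills the cokernel. Since it kills no nonzero subrepresentation of $\rho^k\times\omega$, the two ends have the same socle.

Let $Z(\mathfrak l)$ occur in this socle. Then $\varepsilon(\mathfrak l)=k$, because $J_kZ(\mathfrak l)\neq0$ and $d(\rho^k\times\omega)$ has degree $k$. For any $\mathfrak l$ with $\varepsilon(\mathfrak l)=k$, (2) and Lemma 4 give
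$$\mathrm{Hom}(Z(\mathfrak l),\rho^k\times\omega)\cong\mathrm{Hom}(Z(L\mathfrak l),\omega).$$
In view of (3), it follows that
$$\text{if }\ \mathrm{soc}(Z(\mathfrak m)\times Z(\mathfrak n))\cong\bigoplus_iZ(\mathfrak l_i),\ \text{ then }\ \mathrm{soc}\,\omega\cong\bigoplus_iZ(L\mathfrak l_i).\tag{5}$$

Since $L$ is injective on multisegments with a given support, (4) and (5) prove the equivalence. ∎

## 5. Ladders: proof of Theorems B and A(1)

Call $\mathfrak m$ *perfect* if $\mathrm{Soc}(\mathfrak m,\mathfrak n)$ holds for every $\mathfrak n$. The zero multisegment is perfect.

**Step 1. If $\mathfrak m$ is perfect, so is $R\mathfrak m$, for any $\rho$.**

Let $\mathfrak n$ be given, and let $s$ be the number of segments of $R\mathfrak n$. By the mirror image of (3), there is $\mathfrak n'$ with $R\mathfrak n'=R\mathfrak n$ in which $R$ shortens exactly $2s$ segments.

Then $\mathfrak n'$ has at most $s$ segments other than $[0,0]$, so it has at least $s$ copies of $[0,0]$. The segment $[0,0]$ can be paired with any $[1,c]$ in the rule for $L$, and with any $[c,-1]$ in the rule for $R$. Hence $\mathfrak n'$ is neutral.

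Since $RR\mathfrak m=R\mathfrak m$, the two cases of Proposition 6(2) give
$$\mathrm{Soc}(\mathfrak m,\mathfrak n')\iff\mathrm{Soc}(R\mathfrak m,R\mathfrak n)\iff\mathrm{Soc}(R\mathfrak m,\mathfrak n).$$
The first assertion holds by hypothesis. (Enlarging the arbitrary factor until it commutes with a given one is a device also used in [LM26, §3].)

**Step 2. A ladder whose endpoints $b_1,\dots,b_r$ are consecutive integers is perfect.**

Induct on the size of the support. Choose $\rho$ so that $a_1=0$. Then no segment begins at $1$. If some $b_i=-1$, then $i>1$ and $b_{i-1}=0$, so the rule for $R$ pairs $[a_{i-1},0]$ with $[a_i,-1]$. Thus $\mathfrak m$ is neutral.

The operation $L$ replaces $[0,b_1]$ with $[1,b_1]$. So $L\mathfrak m$ is a smaller ladder with consecutive endpoints, and it is perfect by induction. By Proposition 6(1), so is $\mathfrak m$.

**Step 3. Every ladder is perfect.**

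Induct on $\sum_i(b_1-b_i)$. By Step 2 we may assume that $b_i+1<b_{i-1}$ for some $i>1$. Choose $\rho$ so that $b_i=-1$, and lengthen $[a_i,-1]$ to $[a_i,0]$.

The result is a ladder $\mathfrak m'$, which is perfect by induction. None of its segments ends at $-1$, so $R\mathfrak m'=\mathfrak m$. By Step 1, $\mathfrak m$ is perfect.

This proves Theorem B. For a ladder $\mathfrak m$, Theorem B and Lemma 2 now give
$$\mathrm{SA}(\mathfrak m,\mathfrak n)\iff\mathfrak m*\mathfrak n=\mathfrak m+\mathfrak n\iff\mathrm{SG}(\mathfrak m,\mathfrak n).$$
This is Theorem A(1). ∎

## 6. Products: proof of Theorem A(2)

We follow the outline of [LM20, §8.5], without its coordinates and analytic intertwining operators. By (K), (GK) and (O):

**(K′)** If $\pi\times\pi$ and $\sigma$ are irreducible, then the image of any nonzero map $\sigma\times\pi\to\pi\times\sigma$ is the irreducible representation $\mathrm{soc}(\pi\times\sigma)$.

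Put $\pi_i=Z(\mathfrak m_i)$. By hypothesis $\pi_i\times\pi_j\cong\pi_j\times\pi_i$. So $\sigma\times\pi_i\cong\pi_i\times\sigma$ for every product $\sigma$ of the $\pi_j$. By (K′) and induction, all such products are irreducible, repetitions allowed. Induction on $k$ therefore reduces the theorem to $k=2$.

Put $\mathfrak m=\mathfrak m_1+\mathfrak m_2$ and $\pi=\pi_1\times\pi_2=Z(\mathfrak m)$. Then $\pi\times\pi$ is irreducible. Since $\mathfrak m_1$ and $\mathfrak m_2$ are good, it suffices to prove, for $\mathrm P=\mathrm{SG}$ and for $\mathrm P=\mathrm{SA}$, that
$$\mathrm P(\mathfrak m,\mathfrak n)\iff\mathrm P(\mathfrak m_1,\mathfrak n)\ \text{ and }\ \mathrm P(\mathfrak m_2,\mathfrak n).\tag{6}$$

**The case of SG.** Goodness and the irreducibility of $\pi$ give $\mathrm{SG}(\mathfrak m_1,\mathfrak m_2)$ and $\mathrm{SG}(\mathfrak m_2,\mathfrak m_1)$. By Lemmas 1 and 2, the modules $x_1\oplus x_2$ with $x_i\in C_{\mathfrak m_i}$ form a generic family of type $\mathfrak m$.

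The equations for an extension of $x_1\oplus x_2$ by $y$ separate into those for $x_1$ and those for $x_2$. So all these extensions are $A$-split if and only if the same holds for each $x_i$. Now (6) follows from Lemma 2(c).

**The case of SA.** Put $\sigma=Z(\mathfrak n)$ and $\tau=Z(\mathfrak m+\mathfrak n)$. By (Z), $\tau$ occurs exactly once in the product of $\pi_1,\pi_2,\sigma$, taken in any order. It also occurs in $\pi_1\times Z(\mathfrak m_2+\mathfrak n)$ and in $Z(\mathfrak m_1+\mathfrak n)\times\pi_2$.

Assume $\mathrm{SA}(\mathfrak m,\mathfrak n)$. By (K), $\tau$ is the socle of $\pi_1\times\pi_2\times\sigma$. So it lies in $\pi_1\times\mathrm{soc}(\pi_2\times\sigma)$. Multiplicity one forces $\mathrm{soc}(\pi_2\times\sigma)=Z(\mathfrak m_2+\mathfrak n)$, which gives $\mathrm{SA}(\mathfrak m_2,\mathfrak n)$. Exchanging the indices gives $\mathrm{SA}(\mathfrak m_1,\mathfrak n)$.

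Conversely, assume both conditions. By (GK) there are maps $r_i:\sigma\times\pi_i\to\pi_i\times\sigma$ with image $Z(\mathfrak m_i+\mathfrak n)$. Consider
$$\sigma\times\pi_1\times\pi_2\xrightarrow{\,r_1\times1\,}\pi_1\times\sigma\times\pi_2\xrightarrow{\,1\times r_2\,}\pi_1\times\pi_2\times\sigma .$$
The representation $\tau$ occurs in both images, hence in neither kernel. So it occurs in the image of the composite. By (K′), $\tau=\mathrm{soc}(\pi\times\sigma)$. This proves (6), and with it Theorem A. ∎
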